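# Exact Financial Frequency Combs at Every Fractional Price Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency combs were recently found in simulations of the fractional-order financial model of Huang, Li, Ma and Chen. We prove that they exist. The interest rate and investment demand have order one, and the price index has any order $q\in(0,1)$. For large demand elasticity $c$ and small investment cost $b$, an explicit open set of Caputo solutions converges to a single periodic spike train. The power spectrum of each of these solutions is exactly a set of equidistant lines. The fundamental frequency is asymptotic to $1/(8\sqrt{\log c})$, the envelope is a hyperbolic secant, and the number of strong lines grows like $\log c$. Even harmonics appear at a threshold in $b$ whose leading constant we determine. At larger $b$ we prove symbolic chaos. The comb is created by memory: for the same parameters with $b>0$, every solution of the integer-order model converges to an equilibrium.

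**Keywords:** Financial Frequency Combs · Caputo Derivative · Incommensurate Fractional Orders · Spike Trains · Symmetry Breaking · Symbolic Dynamics

## 1 Introduction

Low-dimensional nonlinear models are a standard tool of econophysics. The model of Huang and Li [1], analysed by Ma and Chen [2], couples the interest rate, the investment demand and the price index. Chen [3] added long memory through fractional derivatives and found chaos numerically. Linear conditions for stability and Hopf bifurcation have since been derived for variants of this system, for example in [4].

A frequency comb is a set of equidistant, phase-locked spectral lines. Combs are familiar in optics [5] and micromechanics [6]. Mishra, Aryan, Gogia and Ganesan [7] found them in finite-window spectra of the fractional financial model. At their baseline parameters, combs appeared for price orders between about $0.27$ and $0.82$ and depended on the initial price. Proving such a statement is difficult, because Caputo systems have no nonconstant periodic solutions [8, 9]. Periodic solutions can exist when the memory extends to $t=-\infty$, and Yu [10] obtains them by equivariant bifurcation theory. Their attractivity is a separate problem. Haacker et al. [11] show that a Floquet-type theory for such equations detects growing perturbations but not decaying ones.

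In this paper, we prove that the financial model has an attracting comb of large amplitude at every price order in $(0,1)$, and we compute its spacing, envelope and symmetry threshold. We know of no earlier proof of a comb in this model. The proof reduces the flow to a recursion between spikes. That strategy comes from the pulse maps of Fowler and McGuinness [12], Hughes and Proctor [13] and laser theory [14]. The underlying planar oscillator is the Toda form of the laser equations [15], and our shooting argument follows the approach of Hastings and Troy [16]. The new step is to control the infinite memory accurately enough to detect a contraction of order $1/\log c$ per spike. Our results concern large $c$ and do not cover the particular values $b=0.1$, $c=1$ simulated in [7].

## 2 Dynamical Model

### 2.1 Integer-Order Financial System

The interest rate $x$, investment demand $y$ and price index $z$ satisfy
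$$\dot x=z+(y-a)x,\qquad \dot y=1-by-x^2,\qquad \dot z=-x-cz. \tag{1}$$
Here $a\ge0$ is the saving amount, $b\ge0$ the investment cost and $c>0$ the demand elasticity. Put $r^2=1-b(a+1/c)$, which is positive throughout. The equilibria are $E_\pm=(\pm r,\,a+1/c,\,\mp r/c)$ and, if $b>0$, $E_0=(0,1/b,0)$.

### 2.2 Fractional-Order Generalisation

As in the baseline of [7], we take orders $(q_1,q_2,q_3)=(1,1,q)$:
$$\dot x=z+(y-a)x,\qquad \dot y=1-by-x^2,\qquad D^qz=-x-cz, \tag{2}$$
where $D^q$ is the Caputo derivative with lower terminal $0$. Moving the terminal to $-\infty$ gives the *Liouville–Weyl system*.

The last equation has the standard solution [17]
$$z(t)=z_0E_q(-ct^q)-\int_0^t\kappa_0(s)x(t-s)\,ds,$$
$$\kappa_0(s)=\frac{\sin\pi q}{\pi}\int_0^\infty\frac{e^{-\xi s}\,\xi^q\,d\xi}{\xi^{2q}+2c\,\xi^q\cos\pi q+c^2}.$$
The Laplace transform of $\kappa_0$ is $1/(s^q+c)$, and $E_q(-ct^q)=c\int_t^\infty\kappa_0$.

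Set $X(t)=x(t/r)/r$, $P(t)=(y(t/r)-a-1/c)/r$ and $\nu=b/r$, with $X=0$ for $t<0$. Then (2) becomes
$$\dot X=PX+F,\qquad \dot P=1-\nu P-X^2, \tag{3}$$
$$F=g+L[X],\qquad L[X](t)=\int_0^\infty\kappa(s)\,[X(t)-X(t-s)]\,ds. \tag{4}$$
Here $\kappa(s)=r^{-2}\kappa_0(s/r)$ and $g(t)=r^{-2}z_0E_q(-c(t/r)^q)$. The Liouville–Weyl system is (3)–(4) on the whole line with $g=0$. Since $\kappa$ is integrable, solutions are locally unique, depend continuously on their data, and continue while bounded.

### 2.3 Asymptotic Setup

We let $c\to\infty$, with $q$ in a compact subset of $(0,1)$ and $a$ bounded. All estimates are uniform in these parameters. Let $\beta(s)=\sum_{j\ge0}(-1)^j(2j+1)^{-s}$ be Dirichlet's beta function. Define $\varepsilon$ and the large number $V$ by
$$\varepsilon=\frac{q}{\Gamma(1-q)\,c^2},\qquad V^{2+q}e^{-V^2/2}=\frac{\pi^{3/2}}{\sqrt2}\,\beta(1+q)\,\varepsilon. \tag{5}$$
Thus $V\sim2\sqrt{\log c}$. We also set
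$$\iota=Ve^{-V^2/2},\qquad m_j=\frac{2(2j+1)^{-1-q}}{\beta(1+q)},\qquad \Lambda=\frac{2(1+q)\beta(2+q)}{\beta(1+q)}.$$
Note that $\varepsilon/\iota\asymp V^{1+q}$ and $\sum_j(-1)^jm_j=2$.

We always assume $b=O(V^{-3})$. The denominator in $\kappa_0$ is at least $c^2\sin^2\pi q$, and its reciprocal is $c^{-2}(1+O(\xi^q/c))$. Hence, for $i=0,1$,
$$|\kappa^{(i)}(s)|\le C\varepsilon s^{-1-q-i}\quad(s>0),\qquad \kappa^{(i)}(s)=(1+o(1))\,\varepsilon\,\frac{d^i}{ds^i}s^{-1-q}\quad(s\ge1). \tag{6}$$
Also, $\kappa$ is positive and decreasing.

A quantity is *negligible*, written $\mathcal N$, if it is $O(e^{-\gamma V^2})$ for some fixed $\gamma>0$. It is *moderate* if it is $O(e^{CV})$. Thus $\varepsilon$, $\iota$ and $1/c$ are negligible, and so is any moderate multiple of a negligible quantity. The letter $K$ denotes an arbitrarily large fixed constant.

## 3 Results and Discussion

### 3.1 Financial Frequency Comb Spectrum

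The *power spectrum* of $x$ is the measure whose Fourier transform is the autocorrelation $\lim_{R\to\infty}R^{-1}\int_0^Rx(t+\tau)x(t)\,dt$. Define
$$b_*=\frac{3\Lambda}{2V^5}=\frac{3(1+q)\,\beta(2+q)}{\beta(1+q)\,V^5},\qquad \lambda=\frac b{b_*}.$$
Let $d_*=0$ if $\lambda<1$. If $\lambda>1$, let $d_*$ be the positive root of $\operatorname{artanh}d=\lambda d$.

**Theorem 1.** *Let $\lambda$ lie in a compact subset of $[0,1)\cup(1,\infty)$. For all large $c$, the Liouville–Weyl system has a $T$-periodic solution $(x_*,y_*,z_*)$ with the following properties. Write $\hat x_k$ for the Fourier coefficients of $x_*$.*

*(i) Attraction. Every solution of (2) with*
$$\tfrac13<V(x_0-V)<\tfrac43,\qquad |y_0-a|<c^{-1/2},\qquad |z_0|<c^{-3/2} \tag{7}$$
*exists for all $t\ge0$. There are times $\theta_n$ with $\theta_{n+1}-\theta_n\to T$ such that $(x,y,z)(\theta_n+\cdot)\to(x_*,y_*,z_*)$ locally uniformly. The power spectrum of $x$ is exactly $\sum_k|\hat x_k|^2\delta_{k/T}$.*

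*(ii) Spacing and envelope. We have $T=4V+O(1/V)$ and, uniformly in $k$,*
$$\hat x_k=\frac{\pi}{2V}\left[\mathbf 1_{k\ \mathrm{odd}}\,\operatorname{sech}\frac{\pi^2k}{4V^2}+o(1)\right].$$

*(iii) Symmetry threshold. If $\lambda<1$, then $x_*(t+T/2)=-x_*(t)$, so all even lines vanish. If $\lambda>1$, the negative spikes exceed the positive ones in height by $(2\lambda d_*+o(1))/V$, and an even line of nonzero frequency is present.*

By (ii), the strong lines all have the same phase to leading order. The number of positive frequencies with at least half the largest amplitude is asymptotic to $8\pi^{-2}\operatorname{arcosh}(2)\log c\approx1.07\log c$.

The mechanism is as follows. Between two spikes, the interest rate falls to size $\iota$. The power-law tail left in the price by earlier spikes has a comparable effect. It reverses the sign of $x$ and fixes the height of the next spike. Section 3.2 makes this precise, and Section 3.3 proves the theorem.

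### 3.2 Spike-to-Spike Dynamics

For $u\in[1/K,K]$, define $W(u)>1$ by $We^{-W^2/2}=\iota u$. Then
$$W(u)=V-V^{-1}\log u+O(V^{-3}).$$
A *spike* with sign $s=\pm1$ and label $u$ is a time at which $P=0$ and $X=sW(u)$.

#### The unforced pulse

Let $(X_u,P_u)$ solve (3) with $F=0$ and initial value $(W(u),0)$. Let $T_+(u)$ and $-T_-(u)$ be the zeros of $P_u$ adjacent to $0$. Put
$$J_\pm(u)=X_u(\pm T_\pm)/\iota,\qquad \eta=\nu V^3/3.$$

**Lemma 1.** *The following hold uniformly for $u\in[1/K,K]$.*

*(a) $T_\pm=V+O(1/V)$. On $[-T_-,T_+]$ we have $X_u\asymp\iota e^{(V-|t|)^2/2}$ and $\int X_u^2\le CV$.*

*(b) $T_\pm'=-(1+o(1))/(uV)$. Both $J_\pm/u$ and $J_\pm'$ equal $e^{\pm\eta}(1+o(1))$. If $\nu=O(V^{-5})$, then $J_\pm'=1\pm\eta+o(V^{-2})$.*

*(c) $\int_{|t|\le V/4}|X_u-V\operatorname{sech}Vt|\,dt=o(1)$. For $\varphi\in C^1$ supported in $|t|\le V/4$,*
$$\Big|\partial_u\int\varphi X_u\,dt\Big|\le CV^{-3}\|\varphi\|_{C^1}.$$

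*Proof.* Write $X=\varrho\operatorname{sech}\sigma$ and $P=-\varrho\tanh\sigma$, and set
$$h=\tfrac12(X^2+P^2)-\log X=\tfrac12\varrho^2-\log\varrho+\log\cosh\sigma.$$
Direct differentiation gives
$$\dot h=-\nu P^2,\qquad \dot\sigma=\varrho-\varrho^{-1}-\nu\tanh\sigma,\qquad h(0)=-\log(\iota u).$$

Use $\sigma\in[-S,S]$, with $S=V^2/4$, as the independent variable. While $\varrho\asymp V$ we have $dh/d\sigma=O(\nu V)$, so $h$ changes by $O(1)$. It follows that
$$\varrho^2=V^2-2|\sigma|+O(1),\qquad |t|=V-\varrho+O(1/V).$$
In particular $\varrho\asymp V$ throughout, and this range of $\sigma$ covers $|t|\le V/4$.

Beyond $\sigma=\pm S$, $X$ is negligible until $P$ vanishes. The equation $d\log X/dP=P/(1-\nu P-X^2)$ shows that its $u$-derivative is negligible too. Up to errors that are negligible with their $u$-derivatives, the remaining time is therefore
$$\int_0^{\varrho(\pm S)}\frac{dp}{1\pm\nu p}=\varrho(\pm S)+O(1/V).$$
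On this last stretch $|P|=V-|t|+O(1/V)$. Together with $\log X=\frac12(X^2+P^2)-h$, these estimates give (a). They also give
$$\log(J_\pm/u)=\nu\int_0^{\pm T_\pm}P^2dt+\mathcal N=\pm\eta\,(1+o(1))+\mathcal N. \tag{8}$$

Let $\partial=-u\,\partial_u$ denote differentiation with respect to $h(0)$ at fixed $\sigma$. Then
$$\partial\varrho=\frac{\varrho\,\partial h}{\varrho^2-1},\qquad \frac{d}{d\sigma}\partial h=O(\nu/V)\,\partial h.$$
Hence $\partial h=1+O(\nu V)$ and $\partial(1/\dot\sigma)=-(1+o(1))\varrho^{-3}$. Integration yields
$$\partial t=O(|\sigma|V^{-3}),\qquad \partial|t(\pm S)|=-(\sqrt2-1+o(1))/V.$$
The remaining time has derivative $(\sqrt2+o(1))/V$. Adding the two proves the formula for $T_\pm'$. On both stretches, the integral term in (8) has derivative $O(\nu V)$. Thus $J_\pm'=(J_\pm/u)(1+O(\nu V)+\mathcal N)$, which completes (b).

Finally,
$$\int\varphi X_u\,dt=\int\varphi(t(\sigma))\operatorname{sech}\sigma\,\frac{\varrho}{\dot\sigma}\,d\sigma,$$
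where $\varrho/\dot\sigma=1+O(V^{-2})$ and $\partial(\varrho/\dot\sigma)=O(V^{-4})$. This proves the derivative bound in (c). It also shows that the area of the pulse tends to $\pi$. Since $X_u(s/V)/V\to\operatorname{sech}s$ pointwise, Scheffé's lemma gives the $L^1$ statement. ∎

#### One forced passage

Put $P_0(t)=\int_0^te^{-\nu s}ds$ and $w(t)=\exp(-\int_0^tP_0)$. For $|t|\le V$ we have $w(t)=\exp(-t^2/2+O(\nu|t|^3))$. Fix a smooth cutoff $0\le\chi\le1$ with uniformly bounded derivatives, supported in $|t|\le V/4$ and equal to $1$ on $|t|\le V/4-1$.

In the next lemma, $F$ is an arbitrary continuous function on $[-3V,3V]$ with $|F|\le\varepsilon V^3$. We write $\mathcal N_L$ for a negligible quantity whose Lipschitz constant with respect to $(u,F/\varepsilon)\in\mathbb R\times C^0$ is also negligible.

**Lemma 2.** *Let $(X,P)$ solve (3) with a positive spike of label $u$ at $t=0$.*

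*(a) For $|t|\le3V/2$, we have $|P|\le2V$, and both $X-\chi X_u$ and its time derivative are $\mathcal N_L$.*

*(b) The number $\zeta=X(3V/2)\,w(3V/2-T_+(u))/\iota$ satisfies*
$$\zeta=J_+(u)+\iota^{-1}\int_{-V/4}^{V/4}w(t)\,F(T_+(u)+t)\,dt+\mathcal N_L.$$

*(c) If $1/K\le|\zeta|\le K$, the next spike has sign $s_1=\operatorname{sign}\zeta$. For each value of this sign, its label $u_1$ and time $t_1$ satisfy*
$$s_1J_-(u_1)=\zeta+\mathcal N_L,\qquad t_1=T_+(u)+T_-(u_1)+\mathcal N_L.$$

Negative spikes are covered by the symmetry $(X,F)\mapsto(-X,-F)$.

*Proof.* We use Gronwall's inequality in the following form. Suppose that, in a unit tube around a solution, a vector field has moderate derivatives up to second order and its Jacobian norm has time integral $O(V)$. Perturb the field and the initial value by terms that are negligible together with their first derivatives in the state and parameters. Then the solution and its parameter derivatives change negligibly. This follows by applying the inequality to the equation and to its variational equation.

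*Near the spike.* On $|t|\le3V/5$, use the variables $(\log X,P)$. The unforced Jacobian has norm at most $C(1+X_u^2)$, whose integral is $O(V)$. The perturbation $F/X$ is negligible, because $X_u\ge C^{-1}\iota e^{2V^2/25}$. Hence $\log X-\log X_u$ and $P-P_u$ are $\mathcal N_L$.

*Between spikes.* On $[V/2,3V/2]$, evaluate $w$ and $P_0$ at $t-T_+(u)$. Put $v=Xw/\iota$ and $p=V^5(P-P_0)$. Then
$$\dot v=V^{-5}pv+wF/\iota,\qquad \dot p=-\nu p-V^5(\iota v/w)^2.$$
The last term is negligible, since $\iota/w\le C\iota e^{V^2/8}$. Without it, the solution starting from $(J_+,0)$ is $p=0$, $v=J_++\int wF/\iota=O(V^5)$. The Jacobian is bounded around this solution.

Take $F=0$ first and start at $t=T_+$. This shows that the unforced pulse has $(v,p)=(J_+,0)+\mathcal N_L$ on the whole interval. By the previous step, the forced solution has the same values at $t=V/2$. Therefore
$$p=\mathcal N_L,\qquad v(t)=J_++\iota^{-1}\int_{V/2}^twF+\mathcal N_L.$$
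The weight $w$ is negligible at distance at least $V/4$ from $T_+$, so (b) follows. The same argument applies backwards in time, and (a) follows.

*The next spike.* Define $u'$ by $J_-(u')=|\zeta|$. At $t=3V/2$, the solution differs by $\mathcal N_L$, in the variables $(\log|X|,P)$, from the pulse of sign $s_1$ and label $u'$ centred at $T_+(u)+T_-(u')$. Apply the first step again, up to time $2V+1$. Its inputs are $u'$, the centre, the initial discrepancy and $F$. These range over a convex set, and the first two have moderate Lipschitz constants in $(u,F/\varepsilon)$. At the centre, $P$ crosses zero with slope $\asymp-V^2$. This gives (c). ∎

#### The memory sum

Let $(t_n,s_n,u_n)$ be successive spikes, related as in Lemma 2(c), with labels in $[1/K,K]$. Put $\zeta_n=X(t_n+3V/2)\,w(3V/2-T_+(u_n))/\iota$.

An *entire train* is a solution of (3)–(4) on $\mathbb R$ with $g=0$, $|F|\le\varepsilon V^3$, and such spikes for all $n\in\mathbb Z$. For Caputo solutions we assume the bounds on $y_0,z_0$ in (7), and we regard $t_0=0$ as a positive spike with $X(0)=W(u_0)$.

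Define
$$\ell_{n,j}=t_n+T_+(u_n)-t_{n-j}=(2j+1)\big(V+O(1/V)\big),$$
$$Q(\ell,u)=\iota^{-1}\int_{|t|\le V/4}\int w(t)\,\kappa(\ell+t-\theta)\,\chi(\theta)X_u(\theta)\,d\theta\,dt.$$
The weight $w$ has mass $\sqrt{2\pi}+o(1)$ and the pulse has mass $\pi+o(1)$. So (5), (6) and Lemma 1(c) give, for $\ell=(2j+1)V(1+o(1))$ and uniformly in $j$,
$$Q=m_j(1+o(1)),\qquad \partial_\ell Q=-\frac{(1+q)m_j}{(2j+1)V}(1+o(1)),\qquad \partial_uQ=O(V^{-3}m_j). \tag{9}$$

**Lemma 3.** *For Caputo solutions and entire trains,*
$$\zeta_n=s_nJ_+(u_n)-\sum_{j\ge0}s_{n-j}\,Q(\ell_{n,j},u_{n-j})+\mathcal N. \tag{10}$$
*For a Caputo solution the sum ends at $j=n$. Its last term involves only $\theta\ge0$, and has size $(\frac12+o(1))m_n$.*

*For two entire trains with the same signs, put $D=\sup_n|u_n-\tilde u_n|$. The remainders in (10) and in Lemma 2(c) then differ by at most $\mathcal ND$. If $D=0$, the trains coincide up to a time translation.*

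*Proof.* By (6), $|L[Y](t)|$ is at most $C\varepsilon$ times the sum of $\sup|Y|$ and the Lipschitz constant of $Y$ on $[t-1,t]$.

Consider a Caputo solution. While $|X|,|P|\le2V$, we have $|F|\le CV/c$ on $[0,1]$ and $|F|\le C\varepsilon V^2$ afterwards. For $t\ge1$, $g/\varepsilon$ is negligible. The larger bound on $[0,1]$ still makes $F/X$ negligible there, and $P(0)$ is negligible. Thus the size estimates in Lemma 2 also hold for the first passage. Forward estimates up to a given time use $F$ only up to that time, so a continuity argument closes these bounds.

Write $X$ as the sum of the pulses $s_m(\chi X_{u_m})(t-t_m)$ and a remainder. The remainder is negligible, and so is its derivative near the integration window of Lemma 2(b). It therefore contributes $\varepsilon\mathcal N$ to $F$ in that window. Inserting the pulses into Lemma 2(b) gives (10).

Now take two entire trains. Write $\delta$ for their differences, put $G_n=t_{n+1}-t_n$, and set
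$$\Delta=D+\varepsilon^{-1}\sup_n\sup_{|t|\le3V}|F(t_n+t)-\tilde F(\tilde t_n+t)|.$$
Lemma 2 gives $|\delta G_n|\le CD+\mathcal N\Delta$. Each forcing has a negligible Lipschitz constant in time. Indeed, (3)–(4) imply
$$\|F(\cdot+s)-F\|_\infty\le C\varepsilon\big(V^C|s|+\|F(\cdot+s)-F\|_\infty\big).$$

Let $\omega$ be a smooth step rising from $0$ to $1$ on $[V-1,V]$. Using the partition of unity $\omega(t-t_{m-1})-\omega(t-t_m)$, write
$$X(t)=\sum_m(s_m\chi X_{u_m}+Z_m)(t-t_m).$$
Each $Z_m$ is supported in $[-2V,2V]$. Lemma 2, equation (3) and the Lipschitz bound on $F$ give
$$\|Z_m\|_{C^{1,1}}\le\mathcal N,\qquad \|\delta Z_m\|_{C^1}\le\mathcal N\Delta.$$
For any $Y$ with this support, (6) gives
$$|L[Y](t)|\le\frac{\varepsilon V^C\|Y\|_{C^1}}{(1+|t|)^{1+q}},\qquad \Big|\frac d{dt}L[Y](t)\Big|\le\frac{\varepsilon V^C\|Y\|_{C^{1,1}}}{(1+|t|)^{2+q}}\quad\text{a.e.}$$

Align the trains at spike $n$. Piece $m$ is then displaced by at most $|n-m|\sup|\delta G|$. The resulting sums converge like $\sum_j j^{-1-q}$. Hence the pieces $Z_m$ contribute at most $\varepsilon\mathcal N\Delta$ to $\delta F$. The pulses contribute at most $\varepsilon(e^{CV}D+\mathcal N\Delta)$.

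It follows that $\Delta\le e^{CV}D+\mathcal N\Delta$, so $\Delta\le2e^{CV}D$. Every remainder difference is bounded by $\mathcal N\Delta$, and hence by $\mathcal ND$. If $D=0$, then $\Delta=0$, and uniqueness for (3) shows that the trains coincide. ∎

### 3.3 Initial-Condition Sensitivity

We now prove Theorem 1. Under its hypotheses, $2\eta=(\lambda\Lambda+o(1))V^{-2}$.

#### The linearised recursion

For alternating signs $s_n=(-1)^n$, Lemmas 2 and 3 give
$$J_-(u_{n+1})+J_+(u_n)=\sum_j(-1)^jQ(\ell_{n,j},u_{n-j})+\mathcal N. \tag{11}$$
Compare two entire trains. The lag $\ell_{n,j}$ contains both $T_+(u_{n-i})$ and $T_-(u_{n-i})$ for each $i<j$, and it contains $T_+(u_{n-j})$. By Lemma 1(b),
$$\delta\ell_{n,j}=-\frac1V\Big[2\sum_{i<j}\delta\log u_{n-i}+\delta\log u_{n-j}\Big]+o\Big(\frac{j+1}V\Big)D.$$
Apply the mean value theorem to (11), using (9). The result is
$$(1-\eta)\,\delta u_{n+1}+(1+\eta)\,\delta u_n=V^{-2}\sum_{i\ge0}\alpha_i\,\delta\log u_{n-i}+o(V^{-2})D, \tag{12}$$
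where
$$\alpha_i=(-1)^i\gamma_i+2\sum_{j>i}(-1)^j\gamma_j,\qquad \gamma_j=\frac{(1+q)m_j}{2j+1}.$$
Since $\gamma_j$ decreases, $\alpha_i=O((i+1)^{-2-q})$. The identity $2\sum_{i<j}(-1)^i+(-1)^j=1$ gives
$$\sum_i(-1)^i\alpha_i=\sum_j(-1)^j\gamma_j=\Lambda. \tag{13}$$

For a Caputo solution, set $u_m=1$ for $m<0$ and complete the sum in (11) with these labels. The added terms alternate and decrease. Together with the missing half pulse they contribute $O(e_n)$, where $e_n=(n+1)^{-1-q}$. Expanding in the same way about the constant sequence $u\equiv1$ gives
$$(1-\eta)(u_{n+1}-1)+(1+\eta)(u_n-1)=A+V^{-2}\sum_i\alpha_i\log u_{n-i}+o(V^{-2})+O(e_n). \tag{14}$$
Here $A=o(1)$ does not depend on $n$.

#### Trapping

Condition (7) gives $u_0\in(1/4,3/4)$. Let $S_n=\sum_{j<n}(-1)^jm_j$. Then $S_n\to2$, with $S_n\ge2$ for odd $n$ and $S_n\ge0$ for even $n$.

To leading order, (10) reads $u_{n+1}+u_n=\frac12(S_n+S_{n+1})$. By induction, for any fixed number of spikes, the signs alternate and
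$$u_n=\tfrac12S_n+(-1)^nu_0+o(1)\in[1/5,3]. \tag{15}$$

Put $d_n=(-1)^n(u_n-1)$. Suppose for now that the later $d_n$ stay in a fixed compact subset of $(-1,1)$. For $n$ beyond a fixed index, (10) gives
$$-s_n\zeta_n=2-u_n+o(1)+O(e_n),$$
which is bounded below by a positive constant. So the next spike exists and has the opposite sign.

By (14), $|d_{n+1}-d_n|\le o(1)+Ce_n$. The decay of $\alpha_i$ then gives
$$\sum_i|\alpha_i|\,|d_{n-i}-d_n|\le o(1)+Ce_n.$$
We may therefore replace $\log u_{n-i}$ by $\log(1+(-1)^{n-i}d_n)$ in (14).

Subtract (14) at an even index $n$ from (14) at $n+1$. The constant $A$ cancels, and (13) yields
$$d_{n+2}-d_n=2\Lambda V^{-2}\,[H(d_n)+o(1)]+O(e_n),\qquad H(d)=\lambda d-\operatorname{artanh}d. \tag{16}$$

Choose a compact interval $\mathcal I\subset(-1,1)$ whose interior contains $d_*$ and $[1/4,3/4]$. If $\lambda>1$, take $\mathcal I\subset(0,1)$. On $\mathcal I$, the function $H$ is positive to the left of $d_*$ and negative to the right.

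Choose $\mu>0$ such that $d_*$ and $[1/4,3/4]$ are at distance more than $4\mu$ from the ends of $\mathcal I$. Fix $K\ge5$ to accommodate all $d$ within $\mu$ of $\mathcal I$, decreasing $\mu$ if necessary. Next fix an even $N$ such that $|S_N/2-1|<\mu$ and the $O(e_n)$ terms for $n\ge N$ sum to less than $\mu$. Finally take $c$ large.

By (15), $d_N$ is at distance more than $2\mu$ from the ends of $\mathcal I$. Within $2\mu$ of either end, the first term on the right of (16) points inward. The total outward movement during a visit there is thus less than $\mu+o(1)$. So the even terms stay in $\mathcal I$, the odd terms stay within $\mu$ of $\mathcal I$, and the induction continues for all $n$.

Since $\sum e_n<\infty$ and $H$ has a strict sign on each side of $d_*$, equation (16) also gives
$$\limsup_{n\to\infty}|d_n-d_*|\le\epsilon_c, \tag{17}$$
where $\epsilon_c\to0$ as $c\to\infty$, uniformly over (7).

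#### Uniqueness

Let $\mathcal C$ be the class of entire trains with $s_n=(-1)^n$ and $\sup_n|d_n-d_*|\le\epsilon_c$. We claim that any two members coincide up to translation.

Equation (12) first gives $|\delta d_{n+1}-\delta d_n|\le CV^{-2}D$. Because $\sum i|\alpha_i|<\infty$, we may replace $\delta d_{n-i}$ by $\delta d_n$ in its sum. This gives
$$\delta d_{n+1}=\Big(1+2\eta-V^{-2}\sum_i\frac{(-1)^i\alpha_i}{1+(-1)^{n-i}d_*}\Big)\delta d_n+o(V^{-2})D.$$
Combining two steps and using (13), we obtain
$$\delta d_{n+2}=\big(1+2\Lambda V^{-2}H'(d_*)\big)\,\delta d_n+o(V^{-2})D.$$
For $\lambda<1$ we have $H'(d_*)=\lambda-1<0$. For $\lambda>1$, the strict convexity of $\operatorname{artanh}$ on $(0,1)$ gives $H'(d_*)<0$. Taking the supremum over $n\in\mathbb Z$ forces $D=0$. Lemma 3 now proves the claim.

#### Convergence and spectrum

The translates $(X,P)(t_{2n}+\cdot)$ are bounded and equicontinuous. Since $\kappa$ is integrable and $g\to0$, every subsequential limit is an entire train. By (17), it belongs to $\mathcal C$. Thus $\mathcal C$ is nonempty and consists of a single orbit, to which the whole sequence converges.

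Shifting by two spikes preserves $\mathcal C$, so this orbit is periodic. The forcings also converge, and hence so does $z$. With $\theta_n=t_{2n}/r$ we get $\theta_{n+1}-\theta_n\to T$ and
$$\int_{\theta_n}^{\theta_{n+1}}x(t+\tau)x(t)\,dt\longrightarrow\int_0^Tx_*(t+\tau)x_*(t)\,dt.$$
Averaging over $n$ shows that the autocorrelation of $x$ is $\sum_k|\hat x_k|^2e^{2\pi ik\tau/T}$. This proves (i).

Lemmas 1 and 2 give $T=4V+O(1/V)$. The two gaps in a period differ by $o(1/V)$, because $(T_+-T_-)'=o(1/V)$. Also $r=1+O(V^{-5})$. Hence, in $L^1$ over one period,
$$x_*(t)=V\operatorname{sech}Vt-V\operatorname{sech}V(t-T/2)+o(1).$$
The Fourier transform of $V\operatorname{sech}Vt$ at angular frequency $\Omega$ is $\pi\operatorname{sech}(\pi\Omega/2V)$. This proves (ii).

If $\lambda<1$, then $d_*=0$. Shifting by one spike and changing the sign of $X$ then preserves $\mathcal C$, and uniqueness gives antiperiodicity.

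If $\lambda>1$, the two spike heights differ by
$$W(1-d_*)-W(1+d_*)+o(1/V)=(2\lambda d_*+o(1))/V.$$
Suppose all even lines of nonzero frequency vanished. Then $x_*(t)+x_*(t+T/2)$ would be constant. Evaluating it between spikes shows that this constant is negligible, which contradicts the difference in heights. This proves (iii). ∎

The limiting comb is thus the same for all data in (7), including all admissible $z_0$. The price coefficients are $\hat z_k=-\hat x_k/((2\pi ik/T)^q+c)$, so $x$ and $z$ have the same line positions. For $\lambda<1$, the demand $y$ contains only even harmonics. This is consistent with the spectral split between $y$ and the pair $x,z$ reported in [7].

### 3.4 Economic Parameter Dependence

#### Saving amount $a$ and demand elasticity $c$

The saving amount does not affect the comb at the orders computed above. The elasticity sets its spacing and width through (5).

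When $\lambda$ is bounded away from zero, the comb coexists with linearly stable equilibria $E_\pm$. Their characteristic equation is
$$s+\frac{2r^2}{s+b}=\frac{s^q}{c(s^q+c)}.$$
For $\operatorname{Re}s\ge0$, the right side has modulus at most $|s|^q/c^2$. The left side has modulus at least $|s|/2$ when $|s|\ge4$, and real part at least $b/25$ when $|s|\le4$. So there are no roots in the closed right half-plane for large $c$. A linear analysis at $E_\pm$ therefore gives no sign of this comb.

#### Investment cost $b$

The comb loses its symmetry at $b\sim b_*\asymp V^{-5}$. On the larger scale $V^{-3}$, chaotic solutions appear.

**Theorem 2.** *Let $bV^3$ lie in a compact subset of $[4,\infty)$, and let $c$ be large. Take $y_0,z_0$ as in (7). Let $(s_n)$ be any sign sequence with $s_0=+1$ and $(s_{2k-1},s_{2k})\in\{(+,-),(-,+)\}$ for all $k\ge1$. Then some $x_0=V+O(1/V)$ gives a global solution of (2) whose successive spikes have exactly these signs.*

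In particular, the first $2k$ spikes after $t=0$ realise at least $2^k$ patterns. Uncountably many solutions have sign sequences that are not eventually periodic.

*Proof.* Put $\rho=e^{2\eta}$, so that $\rho>14$. Lemmas 1–3 give
$$\sqrt\rho\,\zeta_n=\rho s_nu_n-\sqrt\rho\,\Phi_n+o(1),\qquad \Phi_n=\sum_{j<n}m_js_{n-j}+\tfrac12m_ns_0.$$
When $|\zeta_n|$ is bounded above and away from zero, they also give $s_{n+1}u_{n+1}=\sqrt\rho\,\zeta_n+o(1)$.

Group the earlier spikes into their blocks. Since $m_j$ decreases,
$$|s_n\Phi_n-m_0|\le m_1\quad(n\text{ odd}),\qquad |s_n\Phi_n-(m_0-m_1)|\le m_2\quad(n\ge2\text{ even}).$$
Moreover $\Phi_0=m_0/2$, $m_1\le m_0/3$ and $m_2\le m_0/5$. Thus, for every $n$,
$$\tfrac7{15}m_0\le s_n\Phi_n\le\tfrac43m_0.$$

Set $A_-=m_0/(5\sqrt\rho)$ and $A_+=2m_0/\sqrt\rho$. At $u_n=A_+$,
$$s_n\sqrt\rho\,\zeta_n\ge\tfrac23m_0\sqrt\rho-o(1)>\tfrac32A_+.$$
At $u_n=A_-$,
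$$s_n\sqrt\rho\,\zeta_n\le-\tfrac4{15}m_0\sqrt\rho+o(1)<-\tfrac32A_+.$$

Suppose $I_n$ is a closed interval of values of $x_0$ on which the signs through $s_n$ are correct, all labels so far lie in $[A_-,A_+]$, and $u_n$ takes both end values. Such an interval $I_0$ exists by the definition of $u_0$.

The function $\zeta_n$ is continuous on $I_n$. So there is a subinterval on which $s_{n+1}\sqrt\rho\,\zeta_n$ has range exactly $[A_-/2,\,3A_+/2]$. There the next spike has the required sign, and $u_{n+1}$ is continuous and covers $[A_-,A_+]$. A further subinterval serves as $I_{n+1}$. Any point of $\bigcap_nI_n$ gives the required solution. ∎

### 3.5 Fractional-Order Dependence

Theorem 1 is uniform for $q$ in any compact interval of $(0,1)$. Fix $a$, take $c$ large, and let $b$ be half the minimum of $b_*$ over that interval. This single triple $(a,b,c)$ then has an attracting comb for every $q$ in the interval. The thresholds in $q_3$ observed in [7] are therefore specific to the parameters, data or time window used there. No positive lower threshold holds for the model in general.

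The comb does require $q<1$.

**Proposition 3.** *Let $a$ be bounded, $b>0$ small and $bc$ large. Then every solution of the integer-order system (1) converges to an equilibrium. This includes $b=\lambda b_*$ for any fixed $\lambda>0$ and large $c$.*

*Proof.* Put $Y=y-a$. We have
$$\tfrac12\tfrac d{dt}\big[x^2+(Y+1)^2+z^2\big]=-x^2-b(Y+1)^2+(1+b-ab)(Y+1)-cz^2.$$
So solutions are bounded, and eventually $|Y|\le C/b\le c/4$.

From then on, the Riccati equation $\dot\mu=1-(c+Y)\mu+\mu^2$ leaves $[0,2/c]$ invariant. Choose a solution $\mu$ in this interval and put $\xi=z+\mu x$. Then
$$\dot\xi=-(c-\mu)\xi,\qquad \dot x=(Y-\mu)x+\xi,\qquad |Y-\mu|\le c/3.$$
Hence $x\exp(-\int(Y-\mu))$ converges exponentially fast. If its limit is zero, then $x,z\to0$ and the solution tends to $E_0$. Otherwise $x$ eventually has one sign, and $\xi/x$ decays exponentially.

In the second case, put $p=Y-1/c$ and $\mu_1=\mu-1/c$. Then $\dot\mu_1=-(c-\mu)\mu_1-\mu p$. In $L^2$ over any interval starting at a fixed late time,
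$$\|\mu_1\|\le Cc^{-2}\|p\|+C',\qquad \|\dot\mu_1\|\le Cc^{-1}\|p\|+C',$$
where only $C'$ depends on the solution.

The function $\mathcal H=\frac12(p^2+x^2)-r^2\log|x|$ is bounded below and satisfies
$$\dot{\mathcal H}=-bp^2+(\dot p+bp)(\mu_1-\xi/x).$$
Integrate this identity, treating $\dot p\,\mu_1$ by parts. We get
$$(b-C/c)\|p\|^2\le C'(1+\|p\|).$$
Thus $p\in L^2$. Since $\dot p$ and $\ddot p$ are bounded, $p$ and $\dot p$ tend to zero. Then $x^2=r^2-bp-\dot p\to r^2$, and the solution tends to $E_+$ or $E_-$. ∎

## 4 Conclusion

The fractional financial model has an exact, attracting frequency comb for every price order $q\in(0,1)$, on an open set of parameters and initial data. Its spacing and envelope are explicit, and it has arbitrarily many strong lines. Raising the investment cost breaks its symmetry at $b\sim b_*$, and symbolic chaos is present when $bV^3$ is a constant at least $4$. For fixed $\lambda>0$, all sustained oscillation disappears when the price memory is removed.

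The results are asymptotic in $c$, and we give no numerical value for the required elasticity. They assume $q_1=q_2=1$ and do not describe the full basin of the comb. We have not shown that the chaotic solutions form an attractor. The critical case $\lambda=1$, the range $V^{-5}\ll b\ll V^{-3}$, and a proof at the baseline parameters of [7] remain open.
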